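# Quasimaps to affine $D_n$-quiver varieties and 3d mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove 3d mirror symmetry between affine $D_n$ quiver gauge theories and the symplectic ADHM theories of $SO(2n)$-instantons, as an equality of superconformal indices in every rank and for all background fluxes. We also show that the index of a quiver gauge theory is a pairing of two quasimap vertex functions, with no assumption on fixed points. This gives a mirror formula for the vertex function of the equivariant Hilbert scheme of type $D_n$.

## 1. Introduction

### 1.1

In this paper we prove 3d mirror symmetry for a family of Nakajima varieties of affine type $D$. Its basic member is a symplectic resolution $X$ of the $k$-th symmetric power of the $D_n$ surface singularity. The mirror of $X$ was predicted in the first papers on the subject [IS, BHOO, PZ]: it is the ADHM theory of $SO(2n)$-instantons, with gauge group $Sp_{2k}$.

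Mirror symmetry is usually stated as a relation between the vertex functions of two varieties at isolated fixed points [AO]. The simplest instance is the theorem of Dinkins and Smirnov [DS]: when a type $A$ quiver variety is a point, its vertex function is a product over the weights of the mirror.

For our $X$ this formulation is not available. The framing torus acts trivially, the fixed locus of the scaling action contains a curve already for $k=1$, and $Sp_{2k}$ has no characters with which to impose stability. We therefore compare superconformal indices, which exist on both sides, and we express the index of $X$ through its vertex function.

### 1.2

Let $t=q/\hbar$, $\varphi(x)=\prod_{i\ge0}(1-xq^i)$ and $(x)_d=\varphi(x)/\varphi(xq^d)$. We put
$$\hbar^{1/2}=\nu q^{1/4},\qquad t^{1/2}=\nu^{-1}q^{1/4},\qquad \nu\in\mathbb C^\times,$$
and work over $\mathbb K=\mathbb C((q^{1/4}))$. The order in $q^{1/4}$ is denoted $\operatorname{ord}$. **A prime on a function, operator or integral means that $\hbar$ and $t$ are interchanged.**

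Let $\Xi=\mathbb C^\times\times\mathbb Z$, written additively. The integer component is called the *flux*. For $\xi=(x,m)$ and $\zeta=(z,b)$ set $\mathbf e(\xi,\zeta)=x^bz^m$ and
$$\mathsf H(\xi)=t^{|m|/2}\prod_\pm\frac{\varphi(t\hbar^{1/2}q^{|m|/2}x^{\pm1})}{\varphi(\hbar^{1/2}q^{|m|/2}x^{\pm1})},\qquad 
\mathsf U(\xi)=t^{-|m|}\prod_\pm(1-q^{|m|/2}x^{\pm1})\frac{\varphi(\hbar q^{|m|/2}x^{\pm1})}{\varphi(tq^{|m|/2}x^{\pm1})}.$$
These functions are even and have orders $|m|$ and $-2|m|$.

A *function* on $\Xi^N$ assigns to each flux $m\in\mathbb Z^N$ a Laurent series in $q^{1/4}$ with coefficients in $\mathbb C[x_1^{\pm1},\dots,x_N^{\pm1}]$. Let CT be the constant term in $x$ and let $c=\varphi(\hbar)/\varphi(t)$. The integral for $GL_N$ is
$$\int_N f=\frac{c^N}{N!}\sum_{m\in\mathbb Z^N}\operatorname{CT}\,f(\xi)\prod_{i<j}\mathsf U(\xi_i-\xi_j).$$
For $\sigma\in\Xi$ write $\theta^*=\sigma-\theta$. The integral for $Sp_{2k}$, with a symplectic form of weight $\sigma$, is
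$$\int_{Sp,\sigma}f=\frac{c^k}{2^kk!}\sum_{m\in\mathbb Z^k}\operatorname{CT}\,f(\theta_1,\dots,\theta_k,\theta_1^*,\dots,\theta_k^*)\prod_{i<j}\mathsf U(\theta_i-\theta_j)\prod_{i\le j}\mathsf U(\theta_i-\theta_j^*).$$
A multiple integral *converges* if the order of its integrand tends to infinity with the fluxes. It can then be evaluated in any order. For tuples we abbreviate
$$\bar\xi=\sum_i\xi_i,\quad \mathsf B(\xi,\eta)=\prod_{i,j}\mathsf H(\xi_i-\eta_j),\quad \mathsf D_\alpha(\xi)=\prod_i\mathsf H(\xi_i-\alpha),\quad \mathsf A_\sigma(\xi)=\prod_{i<j}\mathsf H(\xi_i+\xi_j-\sigma).$$

**Definition 1.** *Let $X=\mathcal M(\mathsf v,\mathsf w)$ be the Nakajima variety of a quiver without loops. For framing parameters $\alpha^{[i]}\in\Xi^{\mathsf w_i}$ and Kähler parameters $\zeta_i\in\Xi$, its index is*
$$\mathcal I_X(\alpha,\zeta)=\Big(\prod_i\int_{\mathsf v_i}\Big)\prod_i\mathbf e(\bar\xi^{[i]},\zeta_i)\,\mathsf B(\xi^{[i]},\alpha^{[i]})\prod_{i\to j}\mathsf B(\xi^{[i]},\xi^{[j]}).$$

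This is the superconformal index with background fluxes [KW]. Let $M=Rep_Q(\mathsf v,\mathsf w)$ and $\mathfrak g=\bigoplus\mathfrak{gl}(\mathsf v_i)$. The integral converges exactly when the theory is good or ugly in the sense of [GW], that is, when
$$\Delta(m)=\sum_{w\in M}|w(m)|-\sum_{w\in\mathfrak g}|w(m)|>0\qquad\text{for all } m\ne0. \tag{1}$$
The sums are over weights.

### 1.3

Fix $k\ge1$ and $n\ge4$. The affine $D_n$ quiver is the chain $1,2,\dots,n-1$, with a vertex $0$ joined to $2$ and a vertex $n$ joined to $n-2$. We take
$$\mathsf v=(k,k,2k,\dots,2k,k,k),\qquad \mathsf w_0=\mathsf w_1+\varepsilon_0,\qquad \mathsf w_n=\mathsf w_{n-1}+\varepsilon_1,$$
where $\mathsf w_1,\dots,\mathsf w_{n-1}$ are arbitrary and $\varepsilon_0,\varepsilon_1\in\{0,1\}$. Put $s_i=\mathsf w_1+\dots+\mathsf w_{i-1}$ and $s=s_n$. We assume $s+\varepsilon_0>0$. Up to a symmetry of the diagram this only says that $\mathsf w\neq0$.

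The framing parameters $\alpha_1,\dots,\alpha_s$ are assigned in order to the vertices $1,\dots,n-1$. Vertex $0$ repeats the parameters of vertex $1$, and has one more, $\alpha_0$, if $\varepsilon_0=1$. Vertex $n$ repeats those of vertex $n-1$, and has one more, $\alpha_{s+1}$, if $\varepsilon_1=1$. Arbitrary Kähler parameters can be written as
$$\zeta_0=\gamma_0-\gamma_2,\qquad \zeta_i=\gamma_i-\gamma_{i+1}\ \ (1\le i\le n-1),\qquad \zeta_n=\gamma_{n-1}-\gamma_{n+1}.$$
We put $\sigma_0=\gamma_0+\gamma_1$ and $\sigma_1=\gamma_n+\gamma_{n+1}$.

The mirror theory [HZ] is a chain of $s+1$ gauge groups acting on $\mathbb C^{2k}$. Each end carries either a symplectic form or an antisymmetric tensor. Its index is
$$\mathcal I^!=\int'\ \prod_{j=0}^{s+1}\mathbf e(\bar\theta^{j-1}-\bar\theta^{j},\alpha_j)\prod_{j=1}^s\mathsf B'(\theta^{j-1},\theta^j)\prod_{i=1}^n\mathsf D'_{\gamma_i}(\theta^{s_i})\ \mathsf A'_{\sigma_0}(\theta^0)^{\varepsilon_0}\,\mathsf A'_{\sigma_1}(\theta^s)^{\varepsilon_1}, \tag{2}$$
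where $\bar\theta^{-1}=k\sigma_0$ and $\bar\theta^{s+1}=k\sigma_1$. Each of $\theta^0,\dots,\theta^s$ is integrated with $\int'_{2k}$, with two exceptions. If $\varepsilon_0=0$ we use $\int'_{Sp,\sigma_0}$ for $\theta^0$, and then $\alpha_0$ drops out. If $\varepsilon_1=0$ we use $\int'_{Sp,\sigma_1}$ for $\theta^s$, and then $\alpha_{s+1}$ drops out.

### 1.4

The main result is the following identity.

**Theorem 1.** *For the data of Section 1.3 and all values of the parameters, both integrals converge and*
$$\mathcal I_X(\alpha,\zeta)=\mathcal I^!.$$

The second result gives the index its enumerative meaning. Let $\mathbf V(z)$ be the vertex function of $X$, and let $\mathbf V_l(z)$ be its twist by a cocharacter $l$ of a torus $\mathbf A$ acting on the framing (see Section 2.1). Set
$$\mathcal L^b=\prod_i(\det\mathcal V_i)^{b_i},\qquad \Gamma=\prod_{w\in TX}\frac{\varphi(qw)}{\varphi(q/w)}.$$

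**Theorem 2.** *Let $X$ be any Nakajima variety as in Definition 1 which satisfies (1). Let $\alpha=(a,l)$, with $\nu$ and $a\in\mathbf A$ generic, and let $\zeta_i=(z_i,b_i)$ with all $b_i\ge0$. Then*
$$\mathcal I_X(\alpha,\zeta)=\chi\Big(X,\ \Gamma\otimes\mathcal L^b\otimes\mathbf V_l(zq^{b/2})\otimes\mathbf V(z^{-1}q^{b/2})\Big). \tag{3}$$
*The equivariant parameters on the right are $aq^{-l/2}$, and the double series converges in $\mathbb K$.*

For example, take $\mathsf w=(1,0,\dots,0)$. Then $X$ is the equivariant Hilbert scheme of $\mathbb C^2$ for the binary dihedral group, which is the variety of Section 1.1. With $\alpha_0=0$ and $\gamma_{n+1}=-\gamma_n$, the two theorems give
$$\chi\Big(X,\ \Gamma\otimes\mathcal L^b\otimes\mathbf V(zq^{b/2})\otimes\mathbf V(z^{-1}q^{b/2})\Big)=\int'_{Sp,0}\mathsf A'_{\sigma_0}(\theta)\prod_{i=1}^n\mathsf D'_{\gamma_i}(\theta). \tag{4}$$
The left side counts quasimaps for a gauge group of rank $k(2n-2)$. The right side is a $k$-fold integral in which the Kähler parameters of $X$ appear as equivariant parameters.

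**Note 1.** Mirror symmetry of vertex functions is proved for bow varieties of finite type $A$ in [BD]. In type $D$, Dinkins and Jang [DJ] obtained product formulas for zero-dimensional varieties. Equalities of indices for abelian theories are proved in [KSV, KW]. For affine $D$ quivers, the partition functions on the round sphere were matched with those of the mirrors in [DD, ADF].

The closest work to Theorem 1 is the recent preprint [Alg]. It derives mirrors of symplectic theories, and of theories with antisymmetric matter, from unitary dualities by a field-theoretic algorithm which passes through bad theories. We know of no earlier proof of the identity of indices in all ranks. Our argument uses only convergent integrals.

**Note 2.** The plan of the proof comes from the S-duality of boundary conditions of Gaiotto and Witten [GW]; see also [HPS]. The kernel of Section 3.2 is the index of their theory $T[U(N)]$. Our treatment of it follows the theory of hyperbolic Ruijsenaars functions [HR, BDKK2]. Proposition 4 is an analogue for indices of Macdonald's Littlewood identity and of the symplectic vanishing integral of Rains and Vazirani [RV].

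**Note 3.** Factorization of indices into vortex sums is familiar for theories with isolated vacua [BDP, HKP, CDZ], and the labelling of residues by forests appears in [HP]. Theorem 2 removes the hypothesis on fixed points, which fails for (4). Lemma 2, which makes this possible, is an elementary K-theoretic form of dimensional reduction [Is].

## 2. Quasimaps and the Index

### 2.1

Let $G=\prod GL(\mathsf v_i)$, with maximal torus $\mathbf S$, Cartan subalgebra $\mathfrak s$ and Weyl group $W$. The torus $\mathbf T=\mathbf A\times\mathbb C^\times_\hbar$ acts on $R=T^*M$, the second factor with weight $\hbar^{-1/2}$. The moment map is $\mu:R\to\hbar^{-1}\mathfrak g$. A point is stable if it is generated by the framing.

The variety $Y=R^{st}/G$ is smooth, and $X\subset Y$ is the zero locus of the regular section $\mu$. The tangent bundle of $X$ has class
$$T=R-\mathfrak g-\hbar^{-1}\mathfrak g.$$
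We write $y\in\mathbf S$ for the Grothendieck roots. For a virtual character $L$ put $\Lambda(L)=\prod_{w\in L}(1-w^{-1})$.

Fix a cocharacter $l$ of $\mathbf A$. For a cocharacter $d$ of $\mathbf S$, let $w(d)$ be the pairing of a weight $w$ with $(d,l)$. Subscripts such as $\ge0$ refer to the sign of $w(d)$. Define
$$g_d=\prod_{w\in T_{>0}}\frac{t^{w(d)/2}}{(qw)_{w(d)}}\prod_{w\in T_{<0}}(q/w)_{-w(d)-1},\qquad J_d=g_d\,\Lambda(T_{<0}). \tag{5}$$

Consider quasimaps twisted by $l$ and nonsingular at $\infty$. Their $\mathbb C^\times_q$-fixed loci are labelled by dominant $d$ and are
$$F_d=(\mu^{-1}(0)\cap R_{\ge0})^{st}/P_d,\qquad \operatorname{Lie}P_d=\mathfrak g_{\ge0}.$$
The virtual structure sheaf of $F_d$ is the Koszul complex of $\mu:R_{\ge0}\to\hbar^{-1}\mathfrak g_{\ge0}$, and $g_d$ is the symmetrized contribution of the virtual normal bundle; see [Ok, Sections 7–8] and [We]. Thus
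$$\mathbf V_l(z)=\sum_{d\ \mathrm{dominant}}z^dV_d,\qquad V_d=\operatorname{ev}_*(\mathcal O^{vir}_{F_d}\otimes g_d),\qquad \mathbf V=\mathbf V_0.$$
This differs from the normalizations of [Ok] and [DS] by a monomial rescaling of the $z_i$. The Weyl formula for push-forward along $G/P_d$ shows that
$$\text{the push-forward of } V_d \text{ to } Y \text{ is }\ \Lambda(\hbar^{-1}\mathfrak g)\sum_{\tilde d\in Wd}J_{\tilde d}. \tag{6}$$

### 2.2

The functions $\mathsf h_r(w)=t^{r/2}(\hbar w)_r/(qw)_r$, $r\in\mathbb Z$, satisfy
$$\mathsf h_{-r}(\hbar^{-1}w^{-1})=\mathsf h_r(w),\qquad \mathsf h_{r_1+r_2}(w)=\mathsf h_{r_1}(w)\,\mathsf h_{r_2}(q^{r_1}w). \tag{7}$$
Since $T=\hbar^{-1}T^*$, we have $J_d=\prod_{w\in T_{>0}}\mathsf h_{w(d)}(w)$.

Below, $e$ is a second cocharacter of $\mathbf S$, always taken with twist $l=0$. We write $Z=zq^{b/2}$ and $\tilde Z=z^{-1}q^{b/2}$.

**Lemma 1.** *At $\xi=(yq^{(d+e)/2},d-e)$ the integrand of $\mathcal I_X$, including the factors $c$ and $\mathsf U$, equals*
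$$Z^d\tilde Z^e\ \mathcal L^b\,\Gamma\,\frac{\Lambda(\mathfrak g/\mathfrak s)\,\Lambda(\hbar^{-1}\mathfrak g)}{\Lambda(R)}\,J_d\,J_e .$$

*Proof.* For a single variable and $w=\hbar^{-1/2}y$ we have
$$\mathsf H(yq^{(d+e)/2},d-e)=\mathsf H(y,0)\,\mathsf h_d(w)\,\mathsf h_e(w).$$
For $d\ge e$ this follows from the definition and (7), and both sides are symmetric in $d,e$. It applies to the framing factors because $\alpha$ has the same form, with $(y,d,e)=(aq^{-l/2},l,0)$. It applies to the roots because
$$\mathsf U(x,m)^{-1}=\mathsf H(\hbar^{1/2}x,m)\,\mathsf H(\hbar^{-1/2}x,m).$$
The factors $\mathsf h$ multiply to $J_dJ_e$, and the factors $\mathbf e$ give $Z^d\tilde Z^e\mathcal L^b$. Finally, $\mathsf H(y,0)$ is the product of $\varphi(qw)/\varphi(1/w)$ over $w=\hbar^{-1/2}y^{\pm1}$. Together with $c$, these give the remaining terms. ∎

### 2.3 Proof of Theorem 2, Step 1

Let $\widetilde R=R\oplus\hbar\mathfrak g$, which adds a loop $\phi$ at every vertex. Let $\mathcal Y$ and $\mathcal Y^{ab}$ be the GIT quotients of $\widetilde R$ by $G$ and $\mathbf S$, for the same stability character. Both are smooth. Put
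$$\tilde J_d=\Lambda(\hbar\mathfrak g)J_d=\pm\frac{g_d}{\det(\hbar\mathfrak g_{>0})}\cdot\frac{\Lambda(R_{<0}\oplus\hbar\mathfrak g_{\le0})}{\Lambda(\mathfrak g_{<0})}. \tag{8}$$
Since $\Lambda(\hbar^{-1}\mathfrak g)=(-\hbar)^{\dim G}\Lambda(\hbar\mathfrak g)$, the expression in Lemma 1 is $Z^d\tilde Z^e\,\Psi_{d,e}/\Lambda(\widetilde R)$, where
$$\Psi_{d,e}=(-\hbar)^{\dim G}\Lambda(\mathfrak g/\mathfrak s)\,\mathcal L^b\,\Gamma\,\tilde J_d\,\tilde J_e.$$
In this subsection we prove
$$\mathcal I_X=\frac1{|W|}\sum_{d,e}Z^d\tilde Z^e\,\chi(\mathcal Y^{ab},\Psi_{d,e}). \tag{9}$$

*Deformation.* For each factor $\mathsf H$ or $\mathsf U$ of the integrand choose a generic $\epsilon\in\mathbb C^\times$, and replace its argument $x$ by $\epsilon x$ inside the functions $\varphi$. At $(x,m)=(yq^{(d+e)/2},d-e)$ the undeformed part of $\mathsf U$ splits by itself:
$$q^{-|m|/2}\prod_\pm(1-q^{|m|/2}x^{\pm1})=-y^{-1}q^{-(d+e)/2}(1-yq^d)(1-yq^e).$$
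So Lemma 1 and (8) remain true, with the weights of $R$ and $\hbar^{\pm1}\mathfrak g$ multiplied by the corresponding $\epsilon^{\pm1}$.

Regard the root and arrow coordinates of $\widetilde R$ as directed edges between the variables $x_i$ and the framing. The enlarged torus has isolated fixed points on $\mathcal Y^{ab}$. They correspond to spanning forests directed away from the framing.

*Estimate.* If $\operatorname{ord}y$ stays in a bounded set, then (5) gives $\operatorname{ord}J_d=\Delta(d)+O(1)$. Hence, wherever all $\operatorname{ord}x_i\ge0$, the integrand has order at least
$$\Delta(d)+\Delta(e)-C, \tag{10}$$
with $C$ independent of $d$ and $e$. Here we use $b_i\ge0$. The same bound holds for iterated residues, because taking a residue only deletes a vanishing linear factor. By (1), the bound tends to infinity with $(d,e)$.

*Residues.* Fix $m$. Integration over a torus with prescribed $\operatorname{ord}x_i$ means expanding the denominators accordingly and taking the constant term. Crossing a simple pole changes the result by the residue.

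Initially all variables are free and have the common order $o=0$. Increase $o$, moving the free variables across each critical value one at a time. A denominator containing two free variables is never crossed. A pole is met when a free $x_i$ and a fixed $x_j$, possibly a framing parameter, satisfy one of
$$x_i=\epsilon^{\pm1}x_j\,\hbar^{1/2}q^{|m_i-m_j|/2+r},\qquad x_i=\epsilon^{\pm1}x_j\,t\,q^{|m_i-m_j|/2+r},\qquad r\ge0. \tag{11}$$
The first case is an edge of $R$ and the second an edge of $\hbar\mathfrak g$. These poles are simple by genericity. In the residue, declare $x_i$ fixed, and continue in all terms.

By (10), the terms which still have a free variable tend to zero as $o\to\infty$. The other terms are labelled by a spanning forest with a choice of (11) on each edge. Each label occurs once, since orders increase strictly along edges.

Now fix the forest and sum over $m$. The weights of its edges form a basis of the character lattice of $\mathbf S$. Let $y$ be the point where all of them equal $1$. The poles (11) are then exactly the points $(yq^{(d+e)/2},d-e)$ with

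- $w(d),w(e)\ge0$ on the edges in $R$,
- $w(d),w(e)>0$ on the edges in $\hbar\mathfrak g$.

For all other $(d,e)$, formula (8) gives $\Psi_{d,e}(y)=0$. The residue of $\Psi_{d,e}/\Lambda(\widetilde R)$ at $y$ is the contribution of this fixed point to the localization formula. This proves the deformed version of (9).

*Removing the deformation.* The product $\Lambda(\mathfrak g/\mathfrak s)$ is divisible by the product of the denominators $\Lambda(\mathfrak g_{<0})$ for $d$ and for $e$. So $\Psi_{d,e}$ is the Koszul class of the subvariety defined by $R_{\ge0}\oplus\hbar\mathfrak g_{>0}$, times a function with denominators $1-q^jw$, $j\ne0$.

An invariant function on this subspace has degree zero for $d$ when $l=0$, so it cannot involve $\phi$. We may therefore use the subspace attached to $e$, which is untwisted. All its nonconstant invariant monomials have positive $\hbar$-degree, so its quotient has proper $\mathbb C^\times_\hbar$-fixed locus. Localization with respect to $\mathbf T$ on this quotient shows that each $\chi(\mathcal Y^{ab},\Psi_{d,e})$ is regular at $\epsilon=1$, coefficient by coefficient. The bound (10) survives the specialization, and (9) follows.

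### 2.4 Proof of Theorem 2, Step 2

By localization, the Euler characteristics in question depend only on finite jets of $g_d$, $g_e$ and $\Gamma$ at finitely many points. We may thus replace these functions by Laurent polynomials over $\mathbb K$ with the same symmetry.

Let an extra torus $\mathbb C^\times_\kappa$ scale $\phi$. For a symmetric Laurent polynomial $f$ we have the usual abelianization formula
$$\frac1{|W|}\chi(\mathcal Y^{ab},\Lambda(\mathfrak g/\mathfrak s)f)=\chi(\mathcal Y,f).$$
Indeed, after twisting by the $N$-th power of the ample line bundle, both sides are exponential polynomials in $N$. For $N\gg0$ both compute the $G$-invariants in the corresponding twist of $f\otimes\mathbb C[\widetilde R]$. Putting $A_d=\sum_{\tilde d\in Wd}\tilde J_{\tilde d}$, we obtain
$$\mathcal I_X=\sum_{d,e\ \mathrm{dominant}}Z^d\tilde Z^e\,(\Gamma\mathcal L^bA_d,\,A_e),\qquad (A,B)=(-\hbar)^{\dim G}\chi(\mathcal Y,A\otimes B)\big|_{\kappa=1}. \tag{12}$$

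Let $\mathcal Y_0\subset\mathcal Y$ be the hypersurface $\operatorname{tr}(\phi\mu)=0$. It contains $Y=\{\phi=0\}$. Call a class of equivariant coherent sheaves on $\mathcal Y_0$ *small* if it has a support with proper $\mathbb C^\times_\hbar$-fixed locus. The pairing $(A,B)$ is defined whenever one of the two classes is small.

**Lemma 2.** *For each class $A$ on $\mathcal Y_0$ there is a unique $A_X\in K_{\mathbf T}(X)\otimes\mathbb K$ such that $(A,f\mathcal O_Y)=\chi(X,A_Xf)$ for all tautological $f$. If $B$ is small, then $(A,B)=\chi(X,A_XB_X)$.*

*Proof.* The diagonal of $X\times X$ is the zero locus of a regular section of a bundle whose class is tautological [Nak, Section 6]. Hence tautological classes span $K=K_{\mathbf T}(X)\otimes\mathbb K$, and the form $\chi(X,fg)$ on the finite-dimensional space $K$ is nondegenerate.

Let $\mathcal F$ be the span of the functionals $(A,\cdot)$ on small classes. We claim that $\dim\mathcal F\le\dim K$.

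If $A$ is a vector bundle on $\mathcal Y_0$, its derived product with $B$ on $\mathcal Y$ has class $(1-\kappa^{-1})A\otimes_{\mathcal Y_0}B$. So $(A,\cdot)=0$ for all perfect complexes $A$ on $\mathcal Y_0$.

Let $U\subset\mathcal Y$ be the open set where the $R$-component is stable. It is a vector bundle over $Y$. At a singular point of $\mathcal Y_0$ the loop $\phi$ commutes with all arrows and kills the image of the framing, so $\phi=0$ by stability. Thus $\mathcal Y_0$ is smooth outside $U$, and sheaves supported outside $U$ are perfect.

The set $\mathcal Y_0\cap U$ is the union of the closed subset $U|_X$ and a vector bundle over $Y\setminus X$. The K-theory of the latter is spanned by tautological classes, which extend to vector bundles on $\mathcal Y_0$. By excision and homotopy invariance, the K-group of $\mathcal Y_0$ modulo perfect complexes is a quotient of the K-group of $X$. This proves the claim.

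On the other hand, $\mathcal O_Y$ is small and
$$(f\mathcal O_Y,g\mathcal O_Y)=\chi(Y,fg\,\Lambda(\hbar^{-1}\mathfrak g))=\chi(X,fg).$$
So the functionals $(f\mathcal O_Y,\cdot)$ already span a space of dimension at least $\dim K$. Therefore $(A,\cdot)=(f_A\mathcal O_Y,\cdot)$ for some tautological $f_A$, and $A_X=f_A|_X$. For small $B$ we get $(A,B)=(B,f_A\mathcal O_Y)=\chi(X,A_XB_X)$. ∎

By (8), the class $A_d$ is a push-forward from $(R_{\ge0}\oplus\hbar\mathfrak g_{>0})^{st}/P_d$. This variety maps to $\mathcal Y_0$, because $\mu(R_{\ge0})\subset\mathfrak g_{\ge0}$. The class $A_e$ is small by the argument at the end of Step 1. By (6),
$$(A_d,f\mathcal O_Y)=\chi\Big(Y,\ f\,\Lambda(\hbar^{-1}\mathfrak g)\sum_{\tilde d\in Wd}J_{\tilde d}\Big)=\chi(X,V_df).$$
Hence $(A_d)_X=V_d$, and likewise $(A_e)_X=V_e$. Lemma 2 turns (12) into (3). This proves Theorem 2. ∎

### 2.5

We apply Theorem 2 to cotangent bundles of Grassmannians. The result is the index form of the duality between ugly and good theories [GW]. All of Section 3 is deduced from it.

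**Proposition 1.** *For $\alpha\in\Xi^{2N-1}$ and $\gamma\in\Xi$,*
$$\int_N\mathbf e(\bar\eta,\gamma)\,\mathsf B(\eta,\alpha)=\mathsf H'(\gamma)\int_{N-1}\mathbf e(\bar\alpha-\bar\eta,\gamma)\,\mathsf B(\eta,\alpha).$$

*Proof.* The fixed points of $T^*Gr(N,L)$ are the $N$-element subsets $I\subset\{1,\dots,L\}$, with $y_i=\hbar^{1/2}a_i$ for $i\in I$. By (6), the restriction of the vertex function is
$$\mathbf V^I(a,z)=\sum_{d\in\mathbb N^I}(t^{L/2}z)^{|d|}\prod_{i\in I}\prod_{j=1}^L\frac{(\hbar a_i/a_j)_{d_i}}{(qa_i/a_j)_{d_i}}\prod_{i,j\in I}\frac{(qa_i/a_j)_{d_i-d_j}}{(\hbar a_i/a_j)_{d_i-d_j}}.$$
For $L=2N$ we use the known transformation
$$\mathbf V^I(a,z)=\mathbf V^{I^c}(a^{-1},z).$$
It is the trigonometric case of [LSW, Corollary 4.3] and [HLNR, (6.7)]. It is stated in [BDKK1, Section 1.1], whose parameters $t,u_i,v_j$ are our $\hbar/q,\ a_i,\ a_j/q$ for $i\in I$, $j\notin I$.

Take $2N\notin I$ and let $a_{2N}\to\infty$. On the right the sum over $d_{2N}$ splits off as $\sum_r(tz)^r(\hbar)_r/(q)_r$. After rescaling $z$, the $q$-binomial theorem gives, for $L=2N-1$ and $|I|=N$,
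$$\mathbf V^I(a,z)=\psi(z)\,\mathbf V^{I^c}(a^{-1},z),\qquad \psi(z)=\frac{\varphi(\hbar t^{1/2}z)}{\varphi(t^{1/2}z)}. \tag{13}$$

Both integrals in the proposition satisfy (1), and their coefficients are Laurent polynomials in the parameters. So we may assume that $\nu$ and $a$ are generic. Changing all signs, we may assume that $\gamma=(z,b)$ has $b\ge0$. By (7),
$$\mathbf V_l(z)|_I=z^{\sum_{i\in I}l_i}\prod_{i\in I,\,j\notin I}\mathsf h_{l_i-l_j}(a_i/a_j)\ \mathbf V^I(aq^l,z).$$
Theorem 2 therefore writes the left side of the proposition as
$$\hbar^{Nb/2}\sum_IC_I\ \mathbf e\Big(\sum_{i\in I}\alpha_i,\gamma\Big)\,\mathbf V^I(aq^{l/2},Z)\,\mathbf V^I(aq^{-l/2},\tilde Z).$$
Here $C_I$ is a product, over $i\in I$ and $j\notin I$, of one fixed function of $\alpha_i-\alpha_j$. In particular it is unchanged by $(I,\alpha)\mapsto(I^c,-\alpha)$.

On the right side substitute $\eta\mapsto-\eta$ and expand in the same way, with $N-1$ and $-\alpha$ in place of $N$ and $\alpha$. Since $\mathsf H'(\gamma)=\hbar^{b/2}\psi(Z)\psi(\tilde Z)$, formula (13) matches the term $I$ on the left with the term $I^c$ on the right. ∎

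## 3. Baxter Operators and the Fourier Transform

### 3.1

Let $\xi\in\Xi^N$ and $\eta\in\Xi^L$ have fluxes $m$ and $\tilde m$. Put
$$\|\xi\|=\sum_i|m_i|,\qquad \varrho(\xi)=\sum_{i<j}|m_i-m_j|,\qquad E(\xi,\eta)=\sum_{i,j}|m_i-\tilde m_j|-\varrho(\xi)-\varrho(\eta).$$
Let $u_r=\#\{i:m_i>r\}-\#\{j:\tilde m_j>r\}$. Counting the pairs separated by each $r\in\mathbb Z$ gives $E=\sum_ru_r(u_r-N+L)$. Hence, for $L=N$ or $L=N-1$,
$$E(\xi,\eta)\ge0,\qquad\text{and}\qquad E(\xi,\eta)\to\infty\ \text{ as }\ \|\eta\|\to\infty\ \text{ with }\xi\text{ fixed}. \tag{14}$$

A symmetric function $f$ on $\Xi^N$ is *bounded* if $\operatorname{ord}f-\varrho$ is bounded below as a function of the flux. It is *decaying* if this difference tends to infinity. Decaying functions form a Banach space $\mathcal S_N$ with valuation $\min(\operatorname{ord}f-\varrho)$. Functions supported on finitely many fluxes are dense in it. The integral of a bounded function against a decaying one converges. Multiplication by $\mathsf D_\alpha$ takes bounded functions to decaying ones.

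Define
$$\mathsf B_\gamma(\xi,\eta)=\mathbf e(\bar\xi-\bar\eta,\gamma)\,\mathsf B(\xi,\eta)=\mathsf B_{-\gamma}(\eta,\xi).$$
The operator $f\mapsto\int\mathsf B_\gamma(\cdot,\eta)f(\eta)$ is denoted $\mathsf Q^+_\gamma$, $\mathsf Q_\gamma$ or $\mathsf Q^-_\gamma$ when it changes the number of variables by $1$, $0$ or $-1$. By (14), the operators $\mathsf Q^+_\gamma$ and $\mathsf Q_\gamma$ preserve boundedness, while $\mathsf Q_\gamma$ and $\mathsf Q^-_\gamma$ preserve decay.

### 3.2

For $\xi,\zeta\in\Xi^N$ define
$$\mathsf K(\xi,\zeta)=(\mathsf Q^+_{\zeta_N}\cdots\mathsf Q^+_{\zeta_1}1)(\xi).$$
This function is symmetric and bounded in $\xi$. A change of variables gives
$$\mathsf K(-\xi,-\zeta)=\mathsf K(\xi,\zeta),\qquad \mathsf K(\xi+\alpha,\zeta)=\mathbf e(\alpha,\bar\zeta)\,\mathsf K(\xi,\zeta). \tag{15}$$
An underline will denote a tuple with its last entry removed.

**Proposition 2.** *The following hold.*

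(a) $\mathsf Q_\gamma\mathsf K(\cdot,\zeta)=\mathsf D'_\gamma(\zeta)\,\mathsf K(\cdot,\zeta)$.

(b) $\mathsf K(\xi,\zeta)=\mathsf K'(\zeta,\xi)$ *and* $\operatorname{ord}\mathsf K(\xi,\zeta)\ge\varrho(\xi)+\varrho(\zeta)$.

(c) $\int_N\mathsf D_\alpha(\xi)\,\mathsf K(\xi,\zeta)\,\mathsf K(\xi,-\theta)=\mathsf B'_\alpha(\zeta,\theta)$.

*Proof.* (a) Proposition 1, applied to the intermediate variable, gives
$$\mathsf Q_\gamma\mathsf Q^+_\beta=\mathsf H'(\beta-\gamma)\,\mathsf Q^+_\beta\mathsf Q_\gamma$$
on bounded functions. The double integrals converge by (14). Iterating gives (a).

(b) We use induction on $N$. We have
$$\mathsf B_{\zeta_N}(\xi,\eta)=\mathbf e(\xi_N,\zeta_N)\,\mathsf B_{\zeta_N}(\underline\xi,\eta)\,\mathsf D_{\xi_N}(\eta).$$
By induction and the primed form of (a), multiplying $\mathsf K(\eta,\underline\zeta)$ by $\mathsf D_{\xi_N}(\eta)$ is the same as applying $\mathsf Q'_{\xi_N}$ in the second argument. Thus
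$$\mathsf K(\xi,\zeta)=\mathbf e(\xi_N,\zeta_N)\int_{N-1}\int'_{N-1}\mathsf B_{\zeta_N}(\underline\xi,\eta)\,\mathsf B'_{\xi_N}(\underline\zeta,\theta)\,\mathsf K(\eta,\theta).$$
This converges by (14) and the inductive bound, and it has the required symmetry. In particular, $\mathsf K$ is symmetric in $\zeta$.

For the bound we may therefore assume that the fluxes of $\zeta$ satisfy $b_1\ge\dots\ge b_N$. Write $\mathsf K$ as an integral over $\eta^1,\dots,\eta^{N-1}$, with $\eta^N=\xi$. The orders of the factors of the integrand add up to at least $\varrho(\xi)$.

The factors $\mathbf e$ have total degree $\sum_{j\le i}(b_j-b_{i+1})$ in the variables $\eta^1,\dots,\eta^i$. In the constant term this degree must be cancelled by $\mathsf B(\eta^{i+1},\eta^i)$. The coefficient of $x^r$ in $\mathsf H(x,m)$ has order at least $|m|+|r|$. So we gain at least $\sum_i\sum_{j\le i}(b_j-b_{i+1})=\varrho(\zeta)$.

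(c) By (15) we may take $\alpha=0$. Then
$$\mathsf D_0(\xi)\,\mathsf K(\xi,-\theta)=\int_{N-1}\mathsf B_{\theta_N}((\eta,0),\xi)\,\mathsf K(\eta,-\underline\theta).$$
Integrating over $\xi$ by (a), the left side of (c) becomes
$$\mathsf D'_{\theta_N}(\zeta)\int_{N-1}\mathsf K((\eta,0),\zeta)\,\mathsf K(\eta,-\underline\theta).$$
Now insert
$$\mathsf K((\eta,0),\zeta)=\int_{N-1}\mathsf B_{\zeta_N}(\eta,\lambda)\,\mathsf D_0(\lambda)\,\mathsf K(\lambda,\underline\zeta)$$
and integrate over $\eta$ by (a). We get $\mathsf D'_{\theta_N}(\zeta)\mathsf D'_{\zeta_N}(\underline\theta)$ times the integral (c) for $N-1$, as required. The two double integrals converge, because their integrands have orders at least $\|\eta\|+E((\eta,0),\xi)$ and $\|\lambda\|+E(\lambda,\eta)$. ∎

Part (c) is the index form of the product formula of [DS] for the square Young diagram.

### 3.3

For $f,g\in\mathcal S_N$ define
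$$\hat f(\zeta)=\int_N\mathsf K(\xi,-\zeta)f(\xi),\qquad g^\vee(\xi)=\int'_N\mathsf K(\xi,\zeta)g(\zeta).$$

**Proposition 3.** *These are mutually inverse continuous automorphisms of $\mathcal S_N$, and*
$$\mathsf Q_\gamma\, g^\vee=(\mathsf D'_\gamma g)^\vee,\qquad \mathsf D_{-\alpha}\,g^\vee=(\mathsf Q'_\alpha g)^\vee,\qquad \mathsf Q^-_\gamma\, g^\vee=g(\cdot,\gamma)^\vee. \tag{16}$$

*Proof.* By Proposition 2(b), both transforms map $\mathcal S_N$ continuously to bounded functions. Parts (a) and (b) give the first two identities in (16), as well as
$$\widehat{\mathsf Q_\gamma f}=\mathsf D'_\gamma\hat f,\qquad \widehat{\mathsf D_{-\alpha}f}=\mathsf Q'_\alpha\hat f.$$
The primed form of (c) gives $(\mathsf D'_0\hat f)^\vee=\mathsf Q_0f$.

Let $\mathcal S^\circ$ consist of those $f\in\mathcal S_N$ for which $\hat f$ is decaying and $(\hat f)^\vee=f$. It is a closed subspace. By the identities above, it contains $\mathsf Q_0\mathcal S_N$ and is stable under all $\mathsf D_\alpha$. We show that $\mathcal S^\circ=\mathcal S_N$.

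Let $\mathcal A$ be the algebra of symmetric functions $u$, with $\operatorname{ord}u$ bounded below, such that $u\mathcal S^\circ\subset\mathcal S^\circ$. It is closed under uniform limits and contains the functions
$$\mathsf D_{(a,l)}=t^{e_l(m)/2}\exp\Big(\sum_{r\ne0}c_r\,a^{-r}\sum_iq^{|r||m_i-l|/2}x_i^r\Big),$$
where
$$e_l(m)=\sum_i|m_i-l|,\qquad c_r=\frac{\hbar^{|r|/2}(1-t^{|r|})}{|r|(1-q^{|r|})}.$$

Suppose that the indicator function $P$ of $\{e_l\ge j\}$ lies in $\mathcal A$. Then $t^{-j/2}P\,\mathsf D_{(1,l)}$ is congruent modulo $q^{1/4}$ to the indicator of $\{e_l=j\}$. Its iterates under $u\mapsto3u^2-2u^3$ converge uniformly to this indicator. By induction on $j$, all these indicators lie in $\mathcal A$. The functions $e_l$ have finite level sets and separate the $S_N$-orbits of fluxes. So the indicator of each orbit lies in $\mathcal A$.

Restrict to the orbit of one flux $m$. Take the logarithm of $t^{-e_l(m)/2}\mathsf D_{(a,l)}$, and extract the coefficient of $a^{-r}$ by averaging over roots of unity of increasing order. This shows that $\mathcal A$ contains
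$$\sum_jq^{|r||j-l|/2}\sum_{i:\,m_i=j}x_i^r,\qquad r\ne0.$$
When $j$ and $l$ run over the distinct entries of $m$, the matrix $(q^{|r||j-l|/2})$ is invertible. So $\mathcal A$ contains the positive and negative power sums of each block of variables. Hence it contains every symmetric function supported on this orbit.

If $f_0$ is the indicator of the zero flux, then $\mathsf Q_0f_0=t^{N\|\xi\|/2}(1+O(q^{1/4}))$ at every flux. Thus $\mathcal S^\circ$ contains a function which is invertible at each flux. Multiplying by $\mathcal A$, we see that $\mathcal S^\circ$ contains all finitely supported functions. So $\mathcal S^\circ=\mathcal S_N$.

The same argument with $\hbar$ and $t$ interchanged gives the other composition. Finally, the definition of $\mathsf K$ gives $\widehat{\mathsf Q^-_\gamma f}=\hat f(\cdot,\gamma)$, which is the last identity in (16). ∎

### 3.4 Proof of Theorem 1, Step 1

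In this subsection we compute the Fourier transform of a fork of the Dynkin diagram. Fix $\beta_1,\beta_2,\alpha\in\Xi$ and $\varepsilon\in\{0,1\}$. Put $\sigma=\beta_1+\beta_2$ and $\gamma^*=\sigma-\gamma$. Define functionals on $\mathcal S_{2k}$ by
$$\ell(f)=\int_k\int_k\mathbf e(\bar\xi,-\beta_1)\,\mathbf e(\bar\eta,-\beta_2)\,\mathsf D_\alpha(\eta)^\varepsilon f(\xi,\eta),$$
$$\ell^!(g)=\begin{cases}\displaystyle\int'_{Sp,\sigma}\mathsf D'_{\beta_1}\,g,&\varepsilon=0,\\[3mm] \displaystyle\int'_{2k}\mathbf e(\bar\theta-k\sigma,\alpha)\,\mathsf D'_{\beta_1}\,\mathsf A'_\sigma\,g,&\varepsilon=1.\end{cases}$$
Add $\varrho$ to the order of the factors which multiply $f$ or $g$, including the measure. Up to a bounded term, the results in the three cases are
$$E(\eta,\xi)+\varepsilon\|\eta\|,\qquad 0,\qquad \tfrac12E(\theta,-\theta). \tag{17}$$
These are nonnegative, so the functionals are continuous.

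**Proposition 4.** *For all $g\in\mathcal S_{2k}$ we have $\ell(g^\vee)=\ell^!(g)$.*

*Proof for $\varepsilon=1$.* It is enough to evaluate $\ell$ on $\mathsf K(\cdot,\zeta)$. By (15) we may take $\alpha=0$. For any $N$ let
$$L_N(\beta_1,\beta_2;\zeta)=\int_{\lfloor N/2\rfloor}\int_{\lceil N/2\rceil}\mathbf e(\bar\xi,-\beta_1)\,\mathbf e(\bar\eta,-\beta_2)\,\mathsf D_0(\eta)\,\mathsf K((\xi,\eta),\zeta).$$
We claim that $L_N=\mathsf D'_{\beta_1}(\zeta)\mathsf A'_\sigma(\zeta)$ for even $N$, and $L_N=\mathsf D'_{\beta_2}(\zeta)\mathsf A'_\sigma(\zeta)$ for odd $N$.

Put $\gamma=\zeta_N$ and insert
$$\mathsf K((\xi,\eta),\zeta)=\int_{N-1}\mathsf B_\gamma((\xi,\eta),\lambda)\,\mathsf K(\lambda,\underline\zeta).$$
The triple integral converges, since its integrand has order at least $\|\eta\|+E(\eta,\xi)+E((\xi,\eta),\lambda)$.

If $N$ is even, Proposition 1 applies to $\xi$, with parameters $\lambda$. It gives the factor $\mathsf H'(\gamma-\beta_1)$ and lowers the length of $\xi$ by one. The exponential factors become
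$$\mathbf e(\bar\xi,-\gamma)\,\mathbf e(\bar\eta,-\gamma^*)\,\mathbf e(\bar\xi+\bar\eta-\bar\lambda,\beta_1).$$
The integral over $\lambda$ is now $\mathsf Q_{\beta_1}\mathsf K(\cdot,\underline\zeta)$, and Proposition 2(a) gives
$$L_N(\beta_1,\beta_2;\zeta)=\mathsf D'_{\beta_1}(\zeta)\,L_{N-1}(\gamma,\gamma^*;\underline\zeta).$$
If $N$ is odd, Proposition 1 applies to $\eta$, with parameters $(\lambda,0)$. The same computation gives
$$L_N(\beta_1,\beta_2;\zeta)=\mathsf D'_{\beta_2}(\zeta)\,L_{N-1}(\gamma^*,\gamma;\underline\zeta).$$
In both cases, by induction, the last factor is $\mathsf D'_{\gamma^*}(\underline\zeta)\mathsf A'_\sigma(\underline\zeta)=\mathsf A'_\sigma(\zeta)$. This proves the claim.

*Proof for $\varepsilon=0$.* We write $\ell_k$ and $\ell_k^!$ and use induction on $k$. The case $k=0$ is trivial. By continuity we may assume that $g$ is supported on finitely many fluxes. For $\zeta\in\Xi^{2k-1}$ put
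$$g_\gamma(\zeta)=g(\zeta,\gamma)\prod_i\mathsf U'(\zeta_i-\gamma),\qquad h_\gamma=g_\gamma^\vee.$$
The definition of $\mathsf K$ gives
$$g^\vee=\frac1{2k}\int'_1\mathsf Q^+_\gamma h_\gamma,$$
where the integral is over $\gamma$. By Proposition 3, $h_\gamma$ decays, uniformly in $\gamma$.

The expression $\ell_k(\mathsf Q^+_\gamma h_\gamma)$ is an integral over $\xi,\eta\in\Xi^k$ and $\lambda\in\Xi^{2k-1}$. Its integrand has order
$$E(\eta,\xi)+E((\xi,\eta),\lambda)+\big(\operatorname{ord}h_\gamma(\lambda)-\varrho(\lambda)\big).$$
The first two terms are nonnegative and the last tends to infinity with $\lambda$. For fixed $\lambda$, the integrals over $\xi$ and $\eta$ are two convergent integrals of the type in Proposition 1. So the whole integral converges.

Apply Proposition 1 to both $\xi$ and $\eta$. This gives the factor $\mathsf H'(\gamma-\beta_1)\mathsf H'(\gamma-\beta_2)$, and the exponential factors become
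$$\mathbf e(\bar\xi,-\beta_2)\,\mathbf e(\bar\eta,-\beta_1)\,\mathbf e(\bar\xi+\bar\eta-\bar\lambda,\gamma^*).$$
Since $\gamma-\beta_2=\beta_1-\gamma^*$, we obtain
$$\ell_k(\mathsf Q^+_\gamma h_\gamma)=\mathsf H'(\gamma-\beta_1)\,\mathsf H'(\gamma^*-\beta_1)\ \ell_{k-1}(\mathsf Q^-_{\gamma^*}h_\gamma).$$
By (16), $\mathsf Q^-_{\gamma^*}h_\gamma=g_\gamma(\cdot,\gamma^*)^\vee$. The induction hypothesis now yields
$$\ell_k(g^\vee)=\frac1{2k}\int'_1\int'_{Sp,\sigma}(\mathsf D'_{\beta_1}g)(\theta,\theta^*,\gamma,\gamma^*)\ \mathsf U'(\gamma^*-\gamma)\prod_{i<k}\mathsf U'(\theta_i-\gamma)\,\mathsf U'(\theta_i^*-\gamma),$$
where the inner integral is for $Sp_{2k-2}$. With $\theta_k=\gamma$, the displayed factors $\mathsf U'$ correspond exactly to the positive roots of $Sp_{2k}$ which are not roots of $Sp_{2k-2}$. The number $2k$ is the ratio of the orders of the Weyl groups. So the right side is $\ell^!_k(g)$. ∎

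The formula for $L_N$ is the index form of a product formula of [DJ] for a spin node.

### 3.5 Proof of Theorem 1, Step 2

Group the variables of $\mathcal I_X$ into layers of length $2k$:
$$\xi^1=(\xi^{[1]},\xi^{[0]}),\qquad \xi^i=\xi^{[i]}\ \ (2\le i\le n-2),\qquad \xi^{n-1}=(\xi^{[n-1]},\xi^{[n]}).$$
The integrand consists of $\prod_{i=2}^{n-1}\mathsf B_{\gamma_i}(\xi^i,\xi^{i-1})$, one factor $\mathsf D_{\alpha_j}(\xi^i)$ for each framing parameter of a vertex $1\le i\le n-1$, and a fork at each end. Let $\ell_0$ and $\ell_1$ be the functionals of Step 1 with
$$(\beta_1,\beta_2,\alpha,\varepsilon)=(\gamma_1,\gamma_0,-\alpha_0,\varepsilon_0)\qquad\text{and}\qquad(\gamma_n,\gamma_{n+1},\alpha_{s+1},\varepsilon_1).$$

We first check convergence. Up to a bounded term, the order of the integrand of $\mathcal I_X$ is
$$\sum_{i=2}^{n-1}E(\xi^i,\xi^{i-1})+\sum_{i=1}^{n-1}\mathsf w_i\|\xi^i\|$$
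plus the first expression in (17) for each fork. Since $s+\varepsilon_0>0$, this tends to infinity by (14), even without the term of the last fork. Similarly, the integrand of (2) has order at least
$$\sum_{j=1}^sE(\theta^{j-1},\theta^j)+\sum_{i=2}^{n-1}\|\theta^{s_i}\|-C,$$
which also tends to infinity.

Integrating over all layers except the last one, we therefore obtain decaying functions $F$ and $F^!$ such that
$$\mathcal I_X=\ell_1(F),\qquad \mathcal I^!=\ell_1^!(F^!).$$

Let $\mathsf O$ be the following product of operators, written from left to right: the $\mathsf D_{-\alpha_j}$ of vertex $1$, then $\mathsf Q_{\gamma_2}$, then the $\mathsf D_{-\alpha_j}$ of vertex $2$, and so on, ending with $\mathsf Q_{\gamma_{n-1}}$ and the $\mathsf D_{-\alpha_j}$ of vertex $n-1$. Let $\mathsf O^!$ be obtained by the replacements $\mathsf D_{-\alpha}\mapsto\mathsf Q'_\alpha$ and $\mathsf Q_\gamma\mapsto\mathsf D'_\gamma$.

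Changing the signs of all variables in the integral for $F$, and reading off $F^!$ from (2), we find
$$\int_{2k}F(-\xi)f(\xi)=\ell_0(\mathsf Of),\qquad \int'_{2k}F^!g=\ell_0^!(\mathsf O^!g).$$
Take $f=g^\vee$. By (15), (16) and Proposition 4,
$$\int'_{2k}\hat Fg=\ell_0(\mathsf O\,g^\vee)=\ell_0\big((\mathsf O^!g)^\vee\big)=\ell_0^!(\mathsf O^!g)=\int'_{2k}F^!g.$$
This holds for all $g$, so $\hat F=F^!$. By Propositions 3 and 4,
$$\mathcal I_X=\ell_1\big((F^!)^\vee\big)=\ell_1^!(F^!)=\mathcal I^!.$$
This proves Theorem 1. ∎

## 4. Vertex Functions of Type $D$ and Their Mirrors

### 4.1

Mirror symmetry predicts that the difference equations of $X$ in the Kähler parameters become difference equations of the mirror in the equivariant parameters. Take the data of Section 1.3, with generic $\nu$ and $a$ and zero framing fluxes. Regard (2) as a function $\mathcal I^!(z,b)$ of $\zeta$.

**Corollary 1.** *Suppose that the vertex function of $X$ satisfies a $q$-difference equation*
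$$\sum_{u}P_u(z)\,\mathcal L^u\otimes\mathbf V(zq^u)=0,$$
*where $u$ runs over a finite subset of $\mathbb N^{n+1}$ and the $P_u$ are polynomials over $\mathbb K$. Then for all $b\in\mathbb N^{n+1}$,*
$$\sum_uP_u(zq^{b/2})\ \mathcal I^!(zq^{u/2},b+u)=0.$$

*Proof.* By Theorem 1, $\mathcal I^!$ is the right side of (3). The substitution $(z,b)\mapsto(zq^{u/2},b+u)$ fixes $\tilde Z$, replaces $Z$ by $Zq^u$, and inserts $\mathcal L^u$. The degrees in $\mathbf V$ are nonnegative, so the series still converges. ∎

### 4.2

The same method treats the finite quiver $D_n$, obtained by deleting the vertex $0$. Let $n\ge2k+2$ and
$$\mathsf v=(1,2,\dots,2k-1,2k,\dots,2k,k,k).$$
Take one framing at the vertex $2k$, with parameter $0$. Write $\zeta_i=\gamma_i-\gamma_{i+1}$ for $i<n$ and $\zeta_n=\gamma_{n-1}+\gamma_n$. The predicted mirror is the $Sp_{2k}$ gauge theory with $n$ flavors [HZ].

**Theorem 3.** *For this quiver variety,*
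$$\mathcal I_X=\int'_{Sp,0}\ \prod_{i=1}^n\mathsf D'_{\gamma_i}(\theta).$$

*Proof.* Let $\ell$ be the functional with $\varepsilon=0$ and $(\beta_1,\beta_2)=(\gamma_n,-\gamma_n)$. By (14) and (17), the index converges and equals $\ell(F)$, where
$$F=\mathsf Q_{\gamma_{n-1}}\cdots\mathsf Q_{\gamma_{2k+1}}\,\mathsf D_0\,\mathsf K\big(\cdot,(\gamma_1,\dots,\gamma_{2k})\big).$$
Propositions 2(c) and 3 give $\hat F=\prod_{i<n}\mathsf D'_{\gamma_i}$. Now apply Proposition 4. ∎

Theorem 2 and the argument of Corollary 1 apply to these varieties as well.

### 4.3

As an illustration, take $k=1$ and $b=0$ in (4), and set $t=0$ with $\hbar$ fixed. The right side becomes
$$\frac1{1-\hbar^2}+\sum_{m\ge1}\frac{\hbar^{(n-2)m}}{1-\hbar}=\frac{1+\hbar^{n-1}}{(1-\hbar^2)(1-\hbar^{n-2})}.$$
This is the character of the ring of functions on the $D_n$ singularity, in agreement with [IS].

We do not treat other dimension vectors, framings with $|\mathsf w_0-\mathsf w_1|\ge2$ or $|\mathsf w_n-\mathsf w_{n-1}|\ge2$, or type $E$. We also do not claim the converse of Corollary 1.
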